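\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\title{Three Real Vectors Suffice:\\ A Short Proof of the $\frac{3M}{2}$ Degrees of Freedom of the\\ Interference Channel with Instantaneous Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Jafar showed that an instantaneous relay raises the degrees of freedom (DoF) of the 2 user interference channel with $M$ antennas per node from $M$ to at least $\frac{3M}{2}$. We give a short proof of their theorem. After a change of coordinates, the relay uses the real part of its observation to cancel interference at one destination, and the imaginary part to cancel interference at the other. One explicit formula covers every $M\ge 1$, with no beamforming equations to solve, no symbol extension and no memory at the relay. The same formula, with $\sqrt{-1}$ replaced by a suitable irrational number, gives $\frac32$ DoF on the real single antenna channel. A separate argument shows that no relay can exceed $\frac{3M}{2}$ DoF, which answers a question of Lee and Jafar.
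\end{abstract}

\section{Introduction}

Two interfering links with $M$ antennas per node have a total of $M$ DoF, as many as one link has alone \cite{JF}. Conventional relays, whose output depends only on past observations, do not add DoF to a fully connected network \cite{CJ}. An \emph{instantaneous} relay \cite{EH} may also use its current observation, so its signal can cancel interference over the air. This paper looks for the simplest explanation of the resulting gain.

\subsection*{\it Aligned Interference Neutralization}
Lee and Jafar \cite{LJ} proved that $\frac{3M}{2}$ DoF are achievable with an instantaneous relay, by adapting the aligned interference neutralization of Gou et al.\ \cite{Gou}; see also \cite{LW}. Their scheme has six groups of $M/4$ streams. Two pairs of groups are aligned at the relay, which forwards four groups along four beamforming matrices. The proof is written for $M$ divisible by 4. For other $M>1$ they invoke a symbol extension, which needs relay memory, and they remark that asymmetric complex signaling shortens the extension from four symbols to two. Real single antenna channels are treated with four rational dimensions and the Khintchine--Groshev theorem.

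\subsection*{\it Later Schemes and Bounds}
The closest proof to ours is that of Liu, Tuninetti and Chung \cite{LTC}, who allow any number of relay antennas. They aim at the corner point $(M,M/2)$, choose beamformers in null spaces, show that the resulting matrix at the relay has full rank, and obtain the relay map by Gaussian elimination. In the present setting they take $M$ even and refer odd $M$ to two channel uses. The extensions in \cite{LJ,LTC} are not written out. They need some care, because the extended matrices are not generic and the relay cannot use a later symbol of the block to form an earlier one. Parity is a real obstacle: Azari, Lahouti and Weber \cite{ALW} show that complex linear beamforming over one channel use gives at most $\lfloor 3M/2\rfloor$ DoF.

The value $\frac{3M}{2}$ is optimal among memoryless linear relays \cite{LTC}. For unrestricted relays, the outer bound in \cite{LTC} is $2M$.

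\subsection*{\it Contribution}
We prove the theorem of \cite{LJ} with the relay map
\[
\bx_R=-\bG_{12}\re\by_R-\sqrt{-1}\,\bG_{21}\im\by_R ,
\]
where $\bG_{12}$ and $\bG_{21}$ are the normalized cross channels. The space $\mathbb C^M$ splits into real and imaginary halves for every $M$, so there are no cases. The split does not depend on the channel, so nothing has to be solved for. Each destination sees differences of normalized channel matrices, which makes the rank check immediate.

The ingredients have earlier sources. Neutralizing an aligned sum is the idea of \cite{Gou,LJ}, and the corner point and its cancellation pattern are those of \cite{LTC}. The change of coordinates is used for linear outer bounds in \cite{LTC,ALW}. Asymmetric complex signaling is due to Cadambe, Jafar and Wang \cite{CJW}, and it carries three real streams across the $2\times2\times2$ network in \cite[Sec.~3.3]{Gou}. Rational dimensions come from \cite{Mot}. What we add is the closed form above, which replaces the beamformer construction and the symbol extension at once.

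Section 2 gives the model and Section 3 the scheme. Section 4 completes the proof of the main theorem. The two sections after it are complements on which that proof does not depend: Section 5 treats real single antenna channels, and Section 6 proves the matching outer bound. Section 7 concludes.

\section{System model}

We use the model of \cite{LJ}. For $i=1,2$, Source $i$ has an independent uniform message for Destination $i$. All five nodes have $M$ antennas. In each channel use, the relay and the destinations receive
\[
\by_R=\bH_{R1}\bx_1+\bH_{R2}\bx_2+\bn_R,\qquad
\by_j=\bH_{j1}\bx_1+\bH_{j2}\bx_2+\bH_{jR}\bx_R+\bn_j,\quad j=1,2 .
\]
The channel entries are i.i.d.\ $\mathcal{CN}(0,1)$, drawn once and then fixed. The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$ across antennas, nodes and time. Each transmitter has average power at most $P$, and $\bx_R$ may depend on the current and past values of $\by_R$. The relay and the destinations know all the channels, while Source $i$ needs to know only $\bH_{Ri}$. The pair $(d_1,d_2)$ is achievable if rates $R_i(P)$ with $R_i(P)/\log P\to d_i$ are achievable with vanishing error probability. Logarithms are to base 2.

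The four relay links are almost surely invertible. Put
\[
\bu_i=\bH_{Ri}\bx_i,\qquad \bz_j=\bH_{jR}^{-1}\by_j,\qquad
\tilde\bn_j=\bH_{jR}^{-1}\bn_j,\qquad
\bG_{ji}=\bH_{jR}^{-1}\bH_{ji}\bH_{Ri}^{-1}.
\]
The channel becomes
\begin{equation}\label{eq:model}
\by_R=\bu_1+\bu_2+\bn_R,\qquad
\bz_j=\bG_{j1}\bu_1+\bG_{j2}\bu_2+\bx_R+\tilde\bn_j .
\end{equation}
Given the relay links, the four matrices $\bG_{ji}$ are an invertible linear image of the four direct links. They therefore have a joint density.

\section{Proposed scheme}

In this section the noise is left out. Write $\theta=\sqrt{-1}$.

\subsection{Transmission at the sources}
Source 1 has two real data vectors $\ba,\bb\in\mathbb R^M$, and Source 2 has one, $\bc\in\mathbb R^M$. They send
\begin{equation}\label{eq:src}
\bu_1=\ba+\theta\bb,\qquad \bu_2=\bc .
\end{equation}

\subsection{Relaying strategy}
The relay receives $(\ba+\bc)+\theta\bb$, reads off $\ba+\bc$ and $\bb$, and sends
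\begin{equation}\label{eq:relay}
\bx_R=-\bG_{12}(\ba+\bc)-\theta\,\bG_{21}\bb .
\end{equation}

\subsection{Signals at the destinations}
Substitute \eqref{eq:src} and \eqref{eq:relay} in \eqref{eq:model}. Then $\bc$ cancels at Destination 1 and $\bb$ cancels at Destination 2:
\begin{equation}\label{eq:key}
\begin{aligned}
\bz_1&=\bF_1\begin{bmatrix}\ba\\ \bb\end{bmatrix},&\qquad
\bF_1&=\big[\,\bG_{11}-\bG_{12},\ \ \theta(\bG_{11}-\bG_{21})\,\big],\\
\bz_2&=\bF_2\begin{bmatrix}\ba\\ \bc\end{bmatrix},&
\bF_2&=\big[\,\bG_{21}-\bG_{12},\ \ \bG_{22}-\bG_{12}\,\big].
\end{aligned}
\end{equation}
\emph{Each $M\times 2M$ matrix $\bF_j$ has a density.} Indeed, for fixed $\bG_{11}$ the matrix $\bF_1$ is an invertible affine function of $(\bG_{12},\bG_{21})$, and for fixed $\bG_{12}$ the matrix $\bF_2$ is a translate of $[\bG_{21},\bG_{22}]$.

\section{Achievable DoF for Multiple Antenna Systems}

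The next statement contains Theorem 1 of \cite{LJ}. It also covers $M=1$ and never needs relay memory.

\medskip\noindent
\textbf{\emph{Theorem 1}}: For every $M\geq1$ and almost every channel realization, the complex Gaussian interference channel with a memoryless instantaneous relay achieves $(d_1,d_2)=(M,\frac M2)$, and hence $\frac{3M}{2}$ DoF in total.

\medskip\noindent
\emph{Proof.}

\subsubsection*{Sources}
Each of the $3M$ entries of $\ba,\bb,\bc$ carries its own submessage, using a code of power $\rho=P/\log P$ for the real scalar Gaussian channel. Source $i$ transmits $\bx_i=\bH_{Ri}^{-1}\bu_i$, with $\bu_i$ as in \eqref{eq:src}.

\subsubsection*{Relay}
The relay transmits $\bx_R=-\bG_{12}\re\by_R-\theta\,\bG_{21}\im\by_R$. All three transmit powers are $O(\rho)$, so they are below $P$ for large $P$.

\subsubsection*{Destinations}
Destination $j$ receives the signal in \eqref{eq:key} plus the noise $\tilde\bn_j-\bG_{12}\re\bn_R-\theta\,\bG_{21}\im\bn_R$. This noise is Gaussian, i.i.d.\ in time and independent of the data, and its law does not depend on $P$. Since the data are real, the real and imaginary parts of $\bz_j$ give $2M$ real equations in $2M$ real unknowns, with matrix
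\[
\begin{bmatrix}\re\bF_j\\ \im\bF_j\end{bmatrix}.
\]
Its entries are exactly the real coordinates of $\bF_j$. It therefore has a density on $\mathbb R^{2M\times 2M}$ and is almost surely invertible.

After inverting it, the destination sees each desired entry through a real scalar Gaussian channel whose noise variance $\sigma^2$ does not depend on $P$. Such a channel supports every rate below $\frac12\log(1+\rho/\sigma^2)$ \cite{EK}. For large $P$ it thus supports the rate $\frac12\log(P/\log^2P)$, which is $\frac12$ DoF and can be chosen without knowing the channel. User 1 has $2M$ entries and User 2 has $M$, and a union bound over them completes the proof. \eop

\medskip\noindent
\textbf{\emph{Remark 1}}: The same relay map also gives $(\frac M2,M)$. With $\bu_1=\theta\bc$ and $\bu_2=\bb+\theta\ba$, one obtains \eqref{eq:key} with the users exchanged, up to factors $\theta^{\pm1}$ in the columns. Time sharing at the sources then gives the symmetric point $(\frac{3M}4,\frac{3M}4)$ of \cite{LJ}.

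\section{Single antenna case}

Theorem 1 already covers complex channels with $M=1$. Here we recover Theorem 2 of \cite{LJ}, which concerns real channels.

\subsection{System model for real channels}
All signals are now real scalars, and the noises are $\mathcal N(0,1)$. The eight fixed gains are drawn from a joint density, and DoF are measured in units of $\frac12\log P$. The identity \eqref{eq:key} and the density of $\bF_j$, now on $\mathbb R^2$, hold for any fixed real $\theta\ne0$. So each receiver only has to recover two symbols from one real number.

Call $t\in\mathbb R$ \emph{good} if there is $\kappa>0$ such that, for every $Q\ge2$,
\begin{equation}\label{eq:good}
|p+qt|\ge\frac{\kappa}{Q\log^2Q}\qquad\text{for all }(p,q)\in\mathbb Z^2\setminus\{(0,0)\}\text{ with }|q|\le Q .
\end{equation}
Almost every $t$ is good, by the following classical argument. For $q\geq 2$, the set of $t$ in a unit interval for which $qt$ is within $1/(q\log^2q)$ of an integer has measure at most $2/(q\log^2q)$. These measures are summable. By the Borel--Cantelli lemma, almost every $t$ is irrational and lies in only finitely many of the sets. Those finitely many $q$, and $q=0,1$, are absorbed into $\kappa$. Negative $q$ follow by a change of sign.

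\subsection{Achievable DoF for real channels}

\textbf{\emph{Theorem 2}}: For almost every real single antenna channel, a memoryless instantaneous relay achieves $(d_1,d_2)=(1,\frac12)$, and hence $\frac32$ DoF in total.

\medskip\noindent
\emph{Proof.}

\subsubsection*{Sources}
Fix a good $\theta$. Let $\lambda=P^{1/4}$ and $Q=\lfloor \lambda/\log^3P\rfloor$. The sources use \eqref{eq:src} with $a,b,c$ independent and uniform on $\{\lambda,2\lambda,\dots,Q\lambda\}$.

\subsubsection*{Relay}
The relay rounds $y_R$ to the nearest possible value of $(a+c)+\theta b$. This gives estimates of $a+c$ and $b$, which it uses in \eqref{eq:relay}. Every transmitted amplitude is $O(\lambda Q)=o(\sqrt P)$, even when the estimates are wrong.

\subsubsection*{Destinations}
Destination $j$ rounds $z_j$ to the nearest possible value in \eqref{eq:key}. Since $\bF_j$ has a density, almost surely $\bF_j=\alpha_j[1,\ t_j]$ with $\alpha_j\ne0$ and $t_j$ good. Apply \eqref{eq:good} to $\theta$, $t_1$ and $t_2$. At each of the three receivers, distinct symbol pairs give points whose distance is at least a constant times
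\[
\frac{\lambda}{Q\log^2Q}\ \ge\ \log P .
\]
If each of the three noises is smaller in magnitude than half the corresponding minimum distance, the relay is right, and then so are both destinations. By Chebyshev's inequality this fails with probability $\delta=O(1/\log^2P)$.

We now have a discrete memoryless interference channel with inputs $(a,b)$ and $c$, whose outputs are the estimates $(\hat a,\hat b)$ and $\hat c$. Treating interference as noise achieves all rates $R_1<I(a,b;\hat a,\hat b)$ and $R_2<I(c;\hat c)$ \cite{EK}. By Fano's inequality these bounds are at least $2(1-\delta)\log Q-1$ and $(1-\delta)\log Q-1$. Hence $R_1=2\log Q-2$ and $R_2=\log Q-2$ are achievable for large $P$. Finally, $\log Q/(\frac12\log P)\to\frac12$. \eop

\section{Outer bound}

Lee and Jafar asked whether $\frac32$ is also an outer bound, with or without relay memory. It is, so the simple scheme loses no DoF.

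\medskip\noindent
\textbf{\emph{Theorem 3}}: In either model, suppose that the four relay links and $\Delta=\bG_{12}-\bG_{21}$ are invertible, as they almost surely are. Then every achievable pair satisfies
\[
d_1\le M,\qquad d_2\le M,\qquad d_1+d_2\le\tfrac{3M}{2}.
\]
This holds even if all nodes know all channels and the relay's output is an arbitrary function of its whole received block.

\medskip\noindent
\emph{Proof.} Take codes of length $n\to\infty$ with rates $R_1,R_2$ and vanishing error probability. Let $U_i,X_R,Y_R,Z_j,N_R,N_j$ be the length $n$ blocks of the signals and noises in \eqref{eq:model}, with matrices acting symbol by symbol. Put $L=nM\log P$ in the complex model and $L=\frac n2\log P$ in the real one, with $P\geq2$.

Write $A\lesssim B$ if $A\le B+Cn+o(n)$ for each fixed $P$, where $C$ depends only on the channel. The power constraints and the Gaussian maximum entropy bound give $h(Y_R)\lesssim L$ and $h(Z_j)\lesssim L$. Each combination of noises below has differential entropy equal to $n$ times a constant. By Fano's inequality, $nR_j\lesssim h(Z_j)-h(N_j)\lesssim L$, so $d_j\le M$. For the sum bound, define
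\begin{align*}
S_1&=Z_1-(\bG_{11}-\bG_{12})U_1=\bG_{12}Y_R+X_R+(N_1-\bG_{12}N_R),\\
S_2&=Z_2-(\bG_{22}-\bG_{21})U_2=\bG_{21}Y_R+X_R+(N_2-\bG_{21}N_R).
\end{align*}

\subsubsection*{Destinations}
Since $X_R$ is a function of $Y_R$, the block $Y_R$ determines $S_1$ up to the noise $N_1-\bG_{12}N_R$. Likewise $(Y_R,U_1)$ determines $Z_2$ up to $N_2-\bG_{22}N_R$. As $(N_1,N_2)$ is independent of $(U_1,U_2,N_R)$,
\begin{align*}
I(U_1;S_1\mid Y_R)&\le h(N_1-\bG_{12}N_R)-h(N_1)\lesssim0,\\
I(U_2;Z_2\mid Y_R,U_1)&\le h(N_2-\bG_{22}N_R)-h(N_2)\lesssim0 .
\end{align*}
Fano's inequality and the independence of $U_1$ and $U_2$ now give
\begin{align*}
nR_1&\lesssim I(U_1;Z_1)=h(Z_1)-h(S_1\mid U_1)\\
&=h(Z_1)-h(S_1)+I(U_1;S_1)\lesssim L-h(S_1)+I(U_1;Y_R),\\
nR_2&\lesssim I(U_2;Y_R,Z_2\mid U_1)\lesssim I(U_2;Y_R\mid U_1).
\end{align*}
Add these and use $I(U_1,U_2;Y_R)=h(Y_R)-h(N_R)$. Together with the same argument for the exchanged users, this yields
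\begin{equation}\label{eq:two}
n(R_1+R_2)\lesssim L+h(Y_R)-h(S_j),\qquad j=1,2 .
\end{equation}

\subsubsection*{Relay}
The relay's output cancels in $S_1-S_2$, and
\[
Y_R=\Delta^{-1}(S_1-S_2)+N_R-\Delta^{-1}(N_1-N_2).
\]
Thus $h(Y_R\mid S_1,S_2)\lesssim0$. Also $h(S_1,S_2\mid Y_R)\ge h(N_1,N_2)$. Hence
\[
h(Y_R)\lesssim h(Y_R,S_1,S_2)\lesssim h(S_1)+h(S_2).
\]
Summing \eqref{eq:two} over $j$ gives $2n(R_1+R_2)\lesssim 2L+h(Y_R)\lesssim 3L$. Divide by $n$, and let $n\to\infty$ and then $P\to\infty$. \eop

\section{Conclusion}

The $\frac{3M}{2}$ DoF of the interference channel with an instantaneous relay follow from the single identity \eqref{eq:key}. Three real vectors are sent, the relay removes one of them at each destination, and each destination solves for the other two.

\subsection*{\it Observations}
\begin{enumerate}
\item The relay map in Theorem 1 is linear over $\mathbb R$ but not over $\mathbb C$. This is how it passes the bound $\lfloor 3M/2\rfloor$ of \cite{ALW} for odd $M$ within one channel use.
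\item On real channels each receiver separates two integers, rather than four as in \cite{LJ}. Approximation of a single real number is therefore all the number theory that is needed.
\item By exchanging the users and time sharing, Theorems 1 and 2 reach every nonnegative pair allowed by Theorem 3. Its three inequalities thus give the exact DoF region for almost all channels, and neither memory nor look-ahead at the relay enlarges it.
\end{enumerate}

Our change of coordinates needs square relay links. We have not addressed whether the linear DoF found in \cite{LTC} are optimal for all other numbers of relay antennas.

\end{document}
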